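\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Op}{\mathbf{L}}
\newcommand{\II}{\mathrm{II}_1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\title{The Classification of the $\II$-Subfactors associated with the $C^*$-Tensor Category of a Compact Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to isomorphism the finite index subfactors $N$ of the hyperfinite $\II$-factor whose category of $(N,N)$-bimodules is equivalent to the representation category of a compact group $G$. They are given by an open subgroup $H$, a projective representation $\psi$ of $H$ and an element $\xi$ of the Lie algebra of the center of $G$. Two quadruples $(G,H,\psi,\xi)$ give isomorphic subfactors exactly when they differ by one explicit twist along a finite abelian normal subgroup. It follows that all quadruples of minimal index $n$ are determined by their subfactors if and only if $n=2$ or $n$ is odd and square-free. Likewise, group-subgroup subfactors distinguish all transitive permutation groups of degree $n$ if and only if $n$ is odd or $n\in\{2,4,8\}$. A version of the classification holds for discrete inclusions of arbitrary $\II$-factors, of finite or infinite index.
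\end{abstract}

\section*{Introduction}

An inclusion $N\subset M$ of $\II$-factors with finite index produces a $C^*$-tensor category $\B_{N\subset M}$ of $(N,N)$-bimodules. One may ask for all subfactors of the hyperfinite $\II$-factor $R$ which produce a prescribed category. R.~Schaflitzel \cite{Sch} took up this problem for the category $\U_G$ of finite dimensional unitary representations of a finite group $G$. He proved that each such subfactor has the form
\[ R^G\subset (R\otimes\Op(\C^r))^H \]
for a subgroup $H$ and a projective representation $\psi$ of $H$ on $\C^r$. As he pointed out, this list has repetitions. Two tasks remain:
\begin{itemize}
\item[1)] Decide which members of the list are isomorphic.
\item[2)] Find the classification for infinite compact groups, where the depth is infinite and the subfactors need not be extremal.
\end{itemize}

Several related results are known. The categorical counterpart of Schaflitzel's list is V.~Ostrik's classification of module categories \cite{Os}. V.~Kodiyalam and V.S.~Sunder \cite{KS} found two different permutation groups of degree $6$ with isomorphic subfactors. M.~Izumi \cite{Iz1} then solved 1) in the case that both subfactors are group-subgroup subfactors, i.e.\ $r=1$ on both sides, and showed that primitive groups give no repetitions (see also the introduction of \cite{Iz3}). Groups with equivalent representation categories were described by P.~Etingof and S.~Gelaki \cite{EG}, A.~Davydov \cite{Da}, and M.~Izumi and H.~Kosaki \cite{IK}; the compact case is due to S.~Neshveyev and L.~Tuset \cite{NT}. Fixed point subfactors for compact groups go back to A.~Wassermann \cite{Wa} (see also \cite{Ba}), and C.~Jones and D.~Penneys \cite{JP} describe irreducible extremal discrete inclusions by algebra objects.

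Theorem~\ref{main} settles both tasks. One new parameter $\xi$ appears, which measures the failure of extremality. All repetitions come from a single construction, in which $\psi$ is tensored with the Heisenberg representation of a \emph{finite} abelian normal subgroup and then decomposed. The corollaries determine exactly the indices at which repetitions occur, and give a list without repetitions for the subfactors that have no intermediate algebras. Theorem~\ref{gen} drops hyperfiniteness and finiteness of the index; in that generality the invariants are group actions rather than an explicit list.

The twisted group $G^b$ below is the one from \cite{EG,Da,IK,NT}. The analytic input is T.~Masuda's and R.~Tomatsu's classification of actions of group duals \cite{MT1,MT3}.

\section{Preliminaries}

\subsection{Categories and bimodules}\label{cat}
Von Neumann algebras have separable predual, compact groups are second countable, and actions and homomorphisms are continuous. A \emph{$G$-algebra} is a von Neumann algebra with an action of $G$. Tensor functors and their isomorphisms are always unitary and monoidal.

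Representations generate $\U_G$ (under conjugates, tensor products, direct sums and subobjects) if and only if they are jointly faithful. An equivalence $\U_G\to\U_{G'}$ which preserves the flips $v\otimes w\mapsto w\otimes v$ is isomorphic to the functor induced by an isomorphism of the groups \cite{DR}.

We identify a finite index bimodule over a $\II$-factor $N$ with its space of bounded vectors. This is a finitely generated projective right $N$-module with an $N$-valued inner product. An inclusion $N\subset M$ of $\II$-factors is \emph{discrete} if ${}_NL^2(M)_N$ is a direct sum of finite index bimodules, and $\B_{N\subset M}$ is the full $C^*$-tensor category generated by the summands. Every finite index inclusion is discrete.

\subsection{Minimal actions}\label{min}
A faithful action $\alpha$ of a compact group $G$ on $P$ is \emph{minimal} if $(P^G)'\cap P=\C$. We only consider minimal actions for which $N=P^G$ is a $\II$-factor; $P$ may be of type III. For $V\in\U_G$ put
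\[ \Phi_P(V)=(P\otimes V)^G,\qquad \langle p\otimes v,q\otimes w\rangle=p^*q\,\langle v,w\rangle . \]
We use Roberts' duality in the following form (see \cite{Ro,Wa,ILP,Ne}).
\begin{itemize}
\item[(M1)] With the maps $x\otimes y\mapsto x_{12}y_{13}$, $\Phi_P$ is a fully faithful tensor functor into the finite index $(N,N)$-bimodules. Each $\Phi_P(V)$ contains a \emph{frame}, i.e.\ finitely many $x_i$ with $y=\sum_i x_i\langle x_i,y\rangle$ for all $y\in P\otimes V$.
\item[(M2)] Every fully faithful tensor functor $\Phi$ from $\U_G$ into the finite index bimodules over a $\II$-factor $N$ is isomorphic to some $\Phi_P$. The $G$-algebra $P$ is unique up to an isomorphism fixing $N$ pointwise.
\end{itemize}
In (M2), $P$ is the GNS closure of the $*$-algebra $\bigoplus_V\Phi(V)\otimes\overline V$, summed over the irreducible $V$. The frames show that the right $N$-module maps $\Phi_P(V)\to\Phi_P(W)$ are exactly the elements of $(P\otimes\Op(V,W))^G$.

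\subsection{The modulus}\label{mod}
Let $G$ be a compact Lie group and $\mathfrak z(G)$ the Lie algebra of its center. Let $\varphi$ be the invariant state on $P$ which extends the trace of $N$. Its modular group fixes $N$ and commutes with $\alpha$, so it acts by automorphisms of the tensor functor $\Phi_P$. By (M1) and Tannaka duality,
\[ \sigma^\varphi_t=\alpha_{\exp t\xi}\qquad\text{for a unique }\xi\in\mathfrak z(G). \]
We call $\xi$ the \emph{modulus} of the action.

Suppose that $\exp t\xi$ acts on $V$ as the scalar $e^{it\lambda}$. The coefficients $p\in P$ of a frame satisfy $\sigma_t^\varphi(p)=e^{-it\lambda}p$, hence $\varphi(p^*p)=e^\lambda\varphi(pp^*)$. Summing over the coefficients gives
\begin{equation}\label{dim} \dim\Phi_P(V)_N=e^{\lambda}\dim V. \end{equation}

Every $\xi$ occurs. Take $W=\C\oplus W_0$ with $W_0\ne0$ faithful, and let $\exp t\xi$ act on $W$ by $e^{itk}$. Let $R_\xi$ be the infinite tensor power of $\Op(W)$ with respect to the state with density $e^k/\Tr e^k$, with the product action of $G$. The finite permutations of the tensor factors lie in $R_\xi^G$ and have trivial relative commutant, so the action is minimal. The fixed point algebra is injective, infinite dimensional and contained in the centralizer of the product state. So it is isomorphic to $R$, and the modulus is $\xi$.

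\begin{prop}\label{uniq}
A minimal action of a compact Lie group with fixed point algebra $R$ and modulus $\xi$ is conjugate to the action on $R_\xi$.
\end{prop}

\begin{proof}
We use \cite[Theorem B]{MT3}: two centrally free actions $\beta,\beta'$ of an amenable discrete Kac algebra on an injective factor are cocycle conjugate if $\beta_\pi$ and $\beta'_\pi$ have the same Connes--Takesaki module for all irreducible $\pi$.

The action $\alpha\otimes\id$ on $P\otimes\Op(\ell^2)$ is dual to a free action $\beta$ of $\widehat G$ on the injective $\mathrm{II}_\infty$-factor \cite{ILP,MT1}. This action is centrally free. Indeed, centrally trivial endomorphisms of an injective factor are modular \cite{MT2}, and modular endomorphisms of a semifinite factor are inner \cite{Iz2}. The module of $\beta_\pi$ is determined by $\dim\pi$ and the factor by which $\beta_\pi$ scales the trace, hence by $\xi$, because of (\ref{dim}). Passing to crossed products, we get an equivariant isomorphism
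\[ P\otimes\Op(\ell^2)\cong R_\xi\otimes R\otimes\Op(\ell^2), \]
where $G$ acts trivially on $R$. The image of $1\otimes e_{11}$ is equivalent in the fixed point algebra to $1\otimes q$, with $q$ a finite projection of $R\otimes\Op(\ell^2)$. Hence $P\cong R_\xi\otimes R$ equivariantly. The same conclusion holds for $P=R_\xi$.
\end{proof}

\section{The Theorems}

\subsection{The subfactors $R_\xi^G\subset(R_\xi\otimes\Op(\C^r))^H$}\label{data}
A \emph{datum} $(G,H,\psi,\xi)$ consists of
\begin{itemize}
\item[(a)] a compact Lie group $G$ and an open subgroup $H$,
\item[(b)] a homomorphism $\psi:H\to PU(r)=\Aut\Op(\C^r)$ whose kernel contains no non-trivial normal subgroup of $G$,
\item[(c)] an element $\xi\in\mathfrak z(G)$.
\end{itemize}
Two data are \emph{isomorphic} if an isomorphism $G\to G'$ carries $H$ to $H'$, $\xi$ to $\xi'$, and $\psi$ to a conjugate of $\psi'$. The \emph{degree} of a datum is $n=[G:H]\,r^2$. Data with $r=1$ are the same as finite transitive permutation groups.

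The induced algebra $C=\Ind_H^G\Op(\C^r)$ is a faithful $G$-algebra of dimension $n$ with $Z(C)^G=\C$. Conversely, such an algebra is induced from the stabilizer of one of its simple summands. So isomorphism classes of data correspond to isomorphism classes of triples $(G,C,\xi)$. The \emph{subfactor of the datum} is
\[ R_\xi^G\subset (R_\xi\otimes C)^G\cong(R_\xi\otimes\Op(\C^r))^H. \]
For finite $G$ we have $\xi=0$, and these are the subfactors of \cite{Sch}.

\subsection{Twisting}\label{tw}
Let $A$ be a closed abelian normal subgroup of a compact group $G$. Then $G$ acts on $\widehat A$ by $(g\chi)(a)=\chi(g^{-1}ag)$, with finite orbits. Let $b:\widehat A\times\widehat A\to\T$ be an invariant bicharacter with $b(\chi,\chi)=1$. We call $(A,b)$ a \emph{pair}, and a \emph{symplectic pair} if $A$ is finite and $b$ is non-degenerate.

There is a unique class in $H^2(\widehat A,\T)$ with commutator $b$. Let $D$ be its twisted group von Neumann algebra, with canonical trace and unitary generators $w_\chi$ satisfying
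\[ w_\chi w_\eta\in\T w_{\chi\eta},\qquad w_\chi w_\eta=b(\chi,\eta)\,w_\eta w_\chi. \]
For $a\in A$ define $\hat a\in\Aut D$ by $\hat a(w_\chi)=\chi(a)w_\chi$. Put
\[ \widetilde G=\{(g,\theta)\in G\times\Aut D:\ \theta(w_\chi)\in\T w_{g\chi}\text{ for all }\chi\}. \]
This is a compact group. It maps onto $G$, because the cohomology class is invariant, and the kernel is $A'=\{(e,\hat a):a\in A\}$. The subgroup $A^-=\{(a,\hat a^{-1}):a\in A\}$ is also normal, and we set
\[ G^b=\widetilde G/A^-. \]
The group $\widetilde G$ acts on $D$ and on the conjugate algebra $\overline D$. For a representation $V$, a $G$-algebra $C$ and a minimal action on $P$ we define
\[ E_b(V)=(V\otimes D)^{A^-},\qquad C^b=(C\otimes D)^{A^-},\qquad P^b=(P\otimes\overline D)^{A^-}. \]
These carry actions of $G^b$. If a subscript $\chi$ denotes the $\chi$-eigenspace of $A$, they are densely spanned by the spaces $V_\chi\otimes w_\chi$, $C_\chi\otimes w_\chi$ and $P_{\chi^{-1}}\otimes\overline{w_\chi}$ respectively. For a Lie group $G$ and $\xi\in\mathfrak z(G)$, let $\xi^b$ be the generator of the central one-parameter subgroup $(\exp t\xi,\id)A^-$.

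For a symplectic pair, $D$ is a full matrix algebra of dimension $|A|$, and the twist of a datum can be written down directly. Let $\widetilde H\subset\widetilde G$ be the preimage of $H$ and $B=A^-\cap\widetilde H\cong A\cap H$. The open subgroup $\widetilde H/B$ of $G^b$ acts on
\[ F=(\Op(\C^r)\otimes D)^B. \]
Choose a simple summand $\Op(\C^{r^b})$ of $F$. Let $H^b\subset\widetilde H/B$ be its stabilizer and $\psi^b$ the action of $H^b$ on it. By Lemma~\ref{expl} below, $(G^b,H^b,\psi^b,\xi^b)$ is a datum of degree $n$, and its isomorphism class does not depend on the summand. We call it the \emph{twist} of $(G,H,\psi,\xi)$ by $(A,b)$.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] Let $G$ be a compact group and $N\subset R$ a subfactor of finite index with $\B_{N\subset R}$ equivalent to $\U_G$. Then $G$ is a Lie group and $N\subset R$ is isomorphic to the subfactor of a datum $(G,H,\psi,\xi)$. Conversely, every datum gives a subfactor of this kind.
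\item[(ii)] Two data give isomorphic subfactors if and only if the second is isomorphic to the twist of the first by a symplectic pair.
\item[(iii)] Each subfactor comes from only finitely many isomorphism classes of data.
\end{itemize}
\end{thm}

We deduce this from a statement about arbitrary $\II$-factors.

\begin{thm}\label{gen}
\begin{itemize}
\item[(i)] Let $N\subset M$ be a discrete inclusion of $\II$-factors with $\B_{N\subset M}$ equivalent to $\U_G$, $G$ compact. Then $N\subset M$ is isomorphic to $P^G\subset(P\otimes C)^G$ for a minimal action on $P$ and a faithful $G$-algebra $C$. If the index is finite, $C$ is finite dimensional.
\item[(ii)] Two inclusions of $\II$-factors of this form, given by $(G,P,C)$ and $(G',P',C')$, are isomorphic if and only if there are a pair $(A,b)$ for $G$ and an isomorphism $G^b\cong G'$ under which $P^b\cong P'$ and $C^b\cong C'$ equivariantly.
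\end{itemize}
\end{thm}

Call a datum \emph{determined} if every datum with an isomorphic subfactor is isomorphic to it.

\begin{cor}\label{perm}
The following are equivalent for $n\ge1$.
\begin{itemize}
\item[(a)] Transitive permutation groups of degree $n$ with isomorphic subfactors $R^G\subset R^H$ are isomorphic as permutation groups.
\item[(b)] $n$ is odd or $n\in\{2,4,8\}$.
\end{itemize}
\end{cor}

\begin{cor}\label{deg}
All data of degree $n$ are determined if and only if $n=2$ or $n$ is odd and square-free. Every datum with connected $G$ is determined.
\end{cor}

Call $N\subsetneq M$ \emph{maximal} if no von Neumann algebra lies strictly between $N$ and $M$.

\begin{cor}\label{max}
Every maximal subfactor among those of Theorem~\ref{main} comes from exactly one member of the following list, up to isomorphism, and every member gives a maximal subfactor:
\begin{itemize}
\item[(a)] the primitive permutation groups of degree at least $2$;
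\item[(b)] the data $(G,G,\id,0)$, where $r\ge2$ and $G\subset PU(r)$ is a closed subgroup which has no non-trivial abelian normal subgroup and leaves no unital $*$-subalgebra other than $\C$ and $\Op(\C^r)$ invariant.
\end{itemize}
\end{cor}

\subsection{Remarks}
(1) Write $\psi(\exp t\xi)=\Ad e^{ith}$ with $h=h^*$. By (\ref{dim}) the Jones index of the subfactor of a datum is $[G:H]\Tr(e^h)\Tr(e^{-h})$. The minimal index is the degree $n$. So the subfactor is extremal if and only if $\xi=0$.

\medskip\noindent
(2) The repetition noticed in \cite[Section 2.3]{Sch} is the twist of $(\Z_2^2,\{e\},1,0)$ along $A=\Z_2^2$, which gives the Pauli matrices. The example of \cite{KS} is the case $m=3$ in the proof of Corollary~\ref{perm}. When both data have $r=1$, Theorem~\ref{main}(ii) is another form of Izumi's characterization \cite{Iz1}. We have not found the list of degrees in Corollary~\ref{perm} in the literature.

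\medskip\noindent
(3) In the arXiv version of \cite{Sch}, $\psi$ is required to be injective on $\bigcap_g gHg^{-1}$. This is stronger than \ref{data}(b) and has to be replaced by it. Take $G=A_5\wr\Z_2$, $H=A_5\times A_5$, and a non-trivial irreducible representation $\psi$ of the first factor. This datum violates the stronger condition. Since $G$ has no non-trivial abelian normal subgroup, no other datum gives the same subfactor.

\section{The Proof of the Theorems}

In the first two lemmas we fix a minimal action on $P$ and write $N=P^G$, $\Phi=\Phi_P$. For a $G$-algebra $C$, let $C_{\rm fin}$ be the union of its finite dimensional invariant subspaces. It is a weakly dense $*$-subalgebra. Minimality gives $N'\cap(P\otimes C)=1\otimes C$.

\begin{lem}\label{maps}
Every $N$-bimodule map $T:\Phi(V)\to(P\otimes C)^G$ equals $\id\otimes f$ for a unique equivariant linear map $f:V\to C$.
\end{lem}

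\begin{proof}
Let $(x_i)$ be a frame. Then $\widetilde T(y)=\sum_iT(x_i)\langle x_i,y\rangle$ is an equivariant right $P$-linear extension of $T$ to $P\otimes V$. Since $\Phi(V)P$ spans $P\otimes V$, it is the only right $P$-linear extension, and it is left $N$-linear. So $\widetilde T(1\otimes v)$ commutes with $N$ and has the form $1\otimes f(v)$.
\end{proof}

The bimodules $\Phi(V)$ with $V\subset C_{\rm fin}$ span a weakly dense subalgebra of $M=(P\otimes C)^G$. An element $1\otimes c$ commutes with $\Phi(V)$ if and only if $c$ commutes with $V$. Hence $Z(M)=Z(C)^G$. If $M$ is a $\II$-factor, then $N\subset M$ is discrete and $\B_{N\subset M}$ is generated by these $\Phi(V)$. So $\Phi$ is an equivalence onto $\B_{N\subset M}$ if and only if $C$ is faithful.

\begin{lem}\label{galois}
Let $Q$ be a $G$-algebra and $N\subset M\subset(P\otimes Q)^G$ a von Neumann algebra which is generated by the ranges of the bimodule maps $\Phi(V)\to M$, $V\in\U_G$. Then $M=(P\otimes C)^G$ for an invariant von Neumann subalgebra $C\subset Q$.
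\end{lem}

\begin{proof}
Let $C_0$ be the union of the ranges of the equivariant maps $f:V\to Q$ with $(\id\otimes f)\Phi(V)\subset M$. Direct sums, tensor products and conjugates of representations show that $C_0$ is a unital $*$-algebra. Let $C$ be its weak closure. By Lemma~\ref{maps}, $M\subset(P\otimes C)^G$.

Conversely, the average of $p\otimes f(v)$ over $G$ lies in $(\id\otimes f)\Phi(V)\subset M$. Averaging is normal, so $(P\otimes C)^G\subset M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}(i)]
By (M2) we may assume that the given equivalence is $\Phi=\Phi_P$ with $P^G=N$. Then $L^2(M)$ is the Hilbert sum of bimodules $\Phi(V_j)$. Put $\mathcal H=\bigoplus_jV_j$. By the last sentence of Section~\ref{min}, the commutant of the right action of $N$ on $L^2(M)$ is $(P\otimes\Op(\mathcal H))^G$. So
\[ N\subset M\subset(P\otimes\Op(\mathcal H))^G. \]
To apply Lemma~\ref{galois}, let $(y_i)$ be a frame of $\Phi(V_j)\subset L^2(M)$. The element $h=\sum_iy_iy_i^*\in L^1(M)$ does not depend on the frame, and therefore commutes with $N$. Let $q_k\in N'\cap M$ be its spectral projection for $[0,k]$. Then $q_ky_i\in M$, so $y\mapsto q_ky$ is a bimodule map $\Phi(V_j)\to M$. As $q_k\to1$, the ranges of these maps span a dense subspace of $L^2(M)$, and hence generate $M$.

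Thus $M=(P\otimes C)^G$ with $C\subset\Op(\mathcal H)$, and $C$ is faithful by the remark after Lemma~\ref{maps}. If the index is finite, $\mathcal H$ is finite dimensional.
\end{proof}

The next lemma is a form of the results of \cite{EG,Da,IK,NT}. We prove it because we need all equivalences, and not only the groups between which they exist.

\begin{lem}\label{equiv}
For every pair $(A,b)$, $E_b:\U_G\to\U_{G^b}$ is a tensor equivalence. It pulls the flips back to the symmetry
\begin{equation}\label{sym} v\otimes v'\mapsto b(\eta,\chi)\,v'\otimes v\qquad(v\in V_\chi,\ v'\in V'_\eta). \end{equation}
Every tensor equivalence $E:\U_G\to\U_{G'}$ is isomorphic to some $E_b$, after a suitable identification of $G^b$ with $G'$.
\end{lem}

\begin{proof}
The tensor structure is $(v\otimes d)\otimes(v'\otimes d')\mapsto v\otimes v'\otimes dd'$, and (\ref{sym}) follows from the commutation relation in $D$. Since $D^{A'}=\C$, we have $E_b(V)^{G^b}=V^G$. By Frobenius reciprocity $E_b$ is fully faithful.

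Suppose that $(g,\theta)$ acts trivially on all $E_b(V)$. The representations of $G/A$ show that $g\in A$, so modulo $A^-$ the element is some $(e,\hat a)$. It acts on $V_\chi\otimes w_\chi$ by $\chi(a)$, so $a=e$. Hence the $E_b(V)$ are jointly faithful, and $E_b$ is an equivalence.

Now let $E$ be given. Write the pull-back of the flips as the flip of $V\otimes W$ composed with a unitary intertwiner $S_{V,W}$ of $V\otimes W$. These operators are natural in $V$ and $W$, and
\[ S_{U\otimes V,W}=S_{13}S_{23},\qquad S_{21}=S^{-1}. \]
Naturality with respect to the ordinary flip of $U\otimes V$ gives $S_{13}S_{23}=S_{23}S_{13}$. So for fixed $W$ the operators $(\omega\otimes\id)(S_{V,W})$, for all $V$ and all functionals $\omega$, generate a commutative $*$-algebra. On a joint eigenspace, $S_{V,W}=a_V\otimes1$, where the unitaries $a_V$ are natural and multiplicative. By Tannaka duality they come from an element $a\in G$. Thus
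\[ W=\bigoplus_{a\in G}W^a,\qquad S(v\otimes w)=av\otimes w\quad(w\in W^a). \]
Let $A$ be the closed subgroup generated by all $a$ that occur. It is normal, because $gW^a=W^{gag^{-1}}$.

For $v\in V^{a'}$ and $w\in W^a$, the relation $S_{21}=S^{-1}$ gives $av\otimes w=v\otimes a'^{-1}w$. So $A$ acts by a character on each $V^{a'}$, and in particular is abelian. If $V^{a'}\subset V_\chi$ and $W^a\subset W_\eta$, then $S$ acts on $V^{a'}\otimes W^a$ as the scalar $\chi(a)=\eta(a')^{-1}$. This scalar depends only on $\chi$ and $\eta$; call it $b(\eta,\chi)$. Every character of $A$ occurs in some representation, and the two expressions show that $b$ is an invariant bicharacter.

The trace of the pulled back symmetry on $V\otimes V$ is $\sum_\chi b(\chi,\chi)\dim V_\chi$. As $E$ preserves dimensions and hence traces, this equals $\dim E(V)=\dim V$. Therefore $b(\chi,\chi)=1$, and $(A,b)$ is a pair. By (\ref{sym}), $E\circ E_b^{-1}$ preserves the flips, and Section~\ref{cat} applies.
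\end{proof}

\begin{lem}\label{both}
Let $(A,b)$ be a pair and let $G$ act minimally on $P$. Then $G^b$ acts minimally on $P^b$ with fixed point algebra $N=P^G$, and $\Phi_{P^b}\circ E_b\cong\Phi_P$. For every $G$-algebra $C$ there is an isomorphism
\[ (P\otimes C)^G\cong(P^b\otimes C^b)^{G^b} \]
which is the identity on $N$. If $G$ is a Lie group and $P$ has modulus $\xi$, then $P^b$ has modulus $\xi^b$.
\end{lem}

\begin{proof}
The unitaries $\overline{w_\chi}\otimes w_\chi$ form an ordinary representation of $\widehat A$, and $(g,\theta)$ maps $\overline{w_\chi}\otimes w_\chi$ to $\overline{w_{g\chi}}\otimes w_{g\chi}$. So
\begin{equation}\label{iso} p\otimes c\mapsto(p\otimes\overline{w_\chi})\otimes(c\otimes w_\chi)\qquad(p\in P_{\chi^{-1}},\ c\in C_\chi) \end{equation}
is a $\widetilde G$-equivariant $*$-isomorphism between dense subalgebras of $(P\otimes C)^A$ and $(P^b\otimes C^b)^{A'}$. It preserves the product states built from faithful normal invariant states on $P$ and $C$ and the traces of $D$ and $\overline D$. Hence it extends to the von Neumann algebras. Taking $\widetilde G$-fixed points gives the isomorphism, and $C=\C$ gives $(P^b)^{G^b}=N$.

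Formula (\ref{iso}), with a representation $V$ in place of $C$, is an isomorphism of tensor functors $\Phi_P(V)\to(P^b\otimes E_b(V))^{G^b}$. In particular every irreducible representation of $G^b$ occurs in $P^b$, so the action is faithful. Also $N'\cap P^b=\overline D^{A^-}=\C$. Finally, the invariant state of $P^b$ is the restriction of $\varphi\otimes{\rm trace}$, and its modular group is the restriction of $\alpha_{\exp t\xi}\otimes\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}(ii)]
The condition is sufficient by Lemma~\ref{both}.

Conversely, identify the two inclusions with one inclusion $N\subset M$. Both $\Phi_P$ and $\Phi_{P'}$ are equivalences onto $\B_{N\subset M}$. By Lemma~\ref{equiv} there are a pair $(A,b)$ and an identification $G^b=G'$ with $\Phi_{P'}\circ E_b\cong\Phi_P$. By Lemma~\ref{both}, $\Phi_{P'}\cong\Phi_{P^b}$, so (M2) lets us identify $P^b$ with $P'$ over $N$. Lemma~\ref{both} now yields a $*$-isomorphism
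\[ \Theta:(P'\otimes C^b)^{G'}\to(P'\otimes C')^{G'} \]
which is the identity on $N$.

Apply Lemma~\ref{maps} to the restrictions of $\Theta$ and $\Theta^{-1}$ to the bimodules $\Phi_{P'}(V)$. We get an equivariant bijection $f:C^b_{\rm fin}\to C'_{\rm fin}$ with $\Theta=\id\otimes f$ on these bimodules. The uniqueness in that lemma shows that $f$ preserves products and adjoints.

Let $\phi$ be a faithful normal invariant state on $C'$. On $(C^b)^{G'}$ the map $f$ agrees with $\Theta$. So $\phi\circ f$ is the restriction of the faithful normal state $c\mapsto\phi\bigl(\Theta(\int gc\,dg)\bigr)$ of $C^b$. The GNS construction extends $f$ to an equivariant isomorphism $C^b\to C'$.
\end{proof}

For finite dimensional $C$, the continuous part of a twist has no effect.

\begin{lem}\label{fin}
Let $(G,C,\xi)$ be the triple of a datum. For every pair $(A,b)$ there is a symplectic pair $(A_1,b_1)$ with $(G^b,C^b,\xi^b)\cong(G^{b_1},C^{b_1},\xi^{b_1})$. Only finitely many isomorphism classes of triples arise in this way.
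\end{lem}

\begin{proof}
First, two pairs with the same symmetry (\ref{sym}) give isomorphic triples. Indeed, by Section~\ref{cat} their functors are isomorphic after an identification of the twisted groups. Give $C$ the inner product of a faithful invariant trace. The isomorphism of functors is then a unitary algebra isomorphism between the twists of $C$. It preserves the involution, which is determined by the product and the inner product. It also matches the twists of $\xi$, since $\exp t\xi^b$ acts on $E_b(V)$ as $E_b(\exp t\xi)$. So we may enlarge $A$ and pull $b$ back, or replace $A$ by the annihilator of the radical of $b$.

The identity component $G^0$ acts trivially on $\widehat A$, so it centralizes $A$. Replacing $A$ by $A\,Z(G^0)$, we may assume that $A$ lies between $Z(G^0)$ and the centralizer of $G^0$. This leaves finitely many possibilities for $A$.

The invariant alternating bicharacters are the characters of the finitely generated group $\Lambda$ of $G$-coinvariants of $\bigwedge^2\widehat A$. Fix a splitting $\Lambda=\Lambda_{\rm tor}\times\Z^k$. Then
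\[ b=b_0\,e^{2i\beta}, \]
where $b_0$ is one of the finitely many characters of $\Lambda_{\rm tor}$ and $\beta$ is an invariant real valued alternating form on $\widehat A$. The radical of $b_0$ has finite index, so $b_0$ comes from a symplectic pair. It remains to compare $b$ with $b_0$.

The algebra $D$ for $b$ is obtained from that for $b_0$ by multiplying the product $w_\chi w_\eta$ by $e^{i\beta(\chi,\eta)}$. As $\beta$ is invariant, this changes neither $\widetilde G$, nor $G^b$, nor $\xi^b$, nor the representation of $G^b$ on $C^b$. Only the product of $C^b$ changes.

Let $\mathfrak a$ be the Lie algebra of $A$, and extend $\beta$ bilinearly to $\mathfrak a^*=\widehat A\otimes\mathbb R$. Each $x\in\mathfrak a$ acts on $C$ as $i[h(x),\,\cdot\,]$ for a unique self-adjoint $h(x)$ with trace zero in every simple summand. By uniqueness, $h$ is linear and $G$-equivariant, and its values commute. Let $e_\lambda$, $\lambda\in\mathfrak a^*$, be their joint spectral projections. Then $g(e_\lambda)=e_{g\lambda}$, and $\mathfrak a$ acts on $e_\lambda Ce_\mu$ with weight $\lambda-\mu$. Define
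\[ f(c)=e^{i\beta(\lambda,\mu)}c\qquad(c\in e_\lambda Ce_\mu). \]
This map is equivariant and preserves adjoints. The identity
\[ \beta(\lambda-\mu,\mu-\nu)+\beta(\lambda,\nu)=\beta(\lambda,\mu)+\beta(\mu,\nu) \]
shows that $f\otimes\id$ is an equivariant $*$-isomorphism from $C^b$ onto $C^{b_0}$.
\end{proof}

\begin{lem}\label{expl}
Let $(A,b)$ be a symplectic pair and $C=\Ind_H^G\Op(\C^r)$ the algebra of a datum. Then $(G^b,H^b,\psi^b,\xi^b)$ is a datum with algebra $C^b$. If $F$ has $z$ simple summands, then $z\,(r^b)^2=r^2\,[A:A\cap H]$.
\end{lem}

\begin{proof}
We have $C\otimes D=\Ind_{\widetilde H}^{\widetilde G}(\Op(\C^r)\otimes D)$. Taking the fixed points of the normal subgroup $A^-$ gives $C^b=\Ind_{\widetilde H/B}^{G^b}F$.

For $a\in A\cap H$ choose a unitary $u_a$ in $\Op(\C^r)\otimes D$ implementing $\psi(a)\otimes\hat a^{-1}$. As $b$ is non-degenerate, $\hat a^{-1}=\Ad w_\chi$ for a unique $\chi$, and the $u_a$ are eigenvectors of $A'$ with distinct characters. Now $F$ is the commutant of the $u_a$, so its center lies in their span. Hence $Z(F)^{A'}=\C$, and $A'\subset\widetilde H$ permutes the simple summands of $F$ transitively. Induction in stages gives $C^b=\Ind_{H^b}^{G^b}\Op(\C^{r^b})$.

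By Lemma~\ref{equiv}, $C^b=E_b(C)$ has dimension $n$ and generates $\U_{G^b}$. So it is faithful, and $G^b$ is a Lie group. Finally, $D$ is a multiple of the regular representation of $B$, which gives $\dim F=r^2|A|/|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Theorem~\ref{gen}(i) presents the subfactor as $P^G\subset(P\otimes C)^G$ with $C$ finite dimensional and faithful. So $G$ is a Lie group, and $Z(C)^G=\C$ because $R$ is a factor. The factor $N$ is hyperfinite, so $P\cong R_\xi$ by Proposition~\ref{uniq}.

Conversely, for a datum, $(R_\xi\otimes C)^G$ is a factor. It is a finitely generated projective module over $R_\xi^G\cong R$, so it is a hyperfinite $\II$-factor and the index is finite. The category is $\U_G$ by the remark after Lemma~\ref{maps}.

(ii) and (iii). By Lemma~\ref{both} and Proposition~\ref{uniq}, $(R_\xi)^b\cong R_{\xi^b}$. The modulus is a conjugacy invariant. So Theorem~\ref{gen}(ii) says that two triples give isomorphic subfactors if and only if $(G',C',\xi')\cong(G^b,C^b,\xi^b)$ for some pair. Lemmas~\ref{fin} and~\ref{expl} finish the proof.
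\end{proof}

\section{The Proof of the Corollaries}

Let $G$ be a transitive permutation group on $\Omega$, $|\Omega|=n$, and let $(A,b)$ be a symplectic pair. Put $C=\ell^\infty(\Omega)$. For an $A$-orbit $O$, the characters occurring in $\ell^\infty(O)$ form a subgroup $L_O\subset\widehat A$ of order $|O|$. These subgroups generate $\widehat A$ and are permuted transitively by $G$. Each eigenspace $\ell^\infty(O)_\chi$, $\chi\in L_O$, is spanned by a function of modulus one on $O$. Therefore
\begin{equation}\label{comm} C^b\text{ is commutative}\iff b\text{ is trivial on every }L_O. \end{equation}

\begin{proof}[Proof of Corollary~\ref{perm}]
(b)$\Rightarrow$(a). By Theorem~\ref{main} we must show that $(G^b,C^b)\cong(G,C)$ whenever $C^b$ is commutative. It suffices to find homomorphisms $s_O$ from $L_O$ to the unitary group of $D$ with $s_O(\chi)\in\T w_\chi$, and for every $g\in G$ an element $(g,\theta_g)\in\widetilde G$ with
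\[ \theta_g(s_O(\chi))=s_{gO}(g\chi). \]
For then $f\mapsto f\otimes s_O(\chi)$, $f\in\ell^\infty(O)_\chi$, is an isomorphism $C\to C^b$ carrying $g$ to $(g,\theta_g)$, and $|G^b|=|G|$.

If $n$ is odd, then so are $|O|$ and $|A|$. Let $b^{1/2}$ be the square root of $b$ of odd order. We can normalize the generators so that $w_\chi w_\eta=b^{1/2}(\chi,\eta)w_{\chi\eta}$. By (\ref{comm}), $s_O(\chi)=w_\chi$ and $\theta_g(w_\chi)=w_{g\chi}$ have the required properties.

Let $n$ divide $8$ and $A\neq\{e\}$. Let $L_1,\dots,L_k$ be the distinct groups among the $L_O$. Then $k$ divides the number $n/|O|\le4$ of orbits, and $k\ne1$ by (\ref{comm}). We claim that $\widehat A$ is the direct product of the $L_j$. If $k=2$, then $L_1\cap L_2$ lies in the radical of $b$ and is trivial. If $k=4$, then $|O|=2$, so four distinct non-zero vectors span a symplectic space over $\mathbb F_2$. Its dimension is even and greater than $2$, so the vectors are a basis.

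By (\ref{comm}) we can choose homomorphisms $s_j$ on $L_j$ with $s_j(\chi)\in\T w_\chi$. Put $s_O=s_j$ when $L_O=L_j$. By the claim, $D$ is the universal algebra generated by representations $s_j$ of the $L_j$ subject to the commutation relations given by $b$. These relations are $G$-invariant, so $\theta_g$ exists.

\medskip
(a)$\Rightarrow$(b). An even number other than $2,4,8$ is a multiple of $16$ or of $2m$ with $m\ge3$ odd. We first construct examples in these degrees.

Let $m\ge3$ be odd or $m=4$. Let $\widehat A$ be the elementary abelian $2$-group with generators $\chi_1,\dots,\chi_m$, subject to $\chi_1\cdots\chi_m=1$ if $m$ is odd. Put $b(\chi_i,\chi_j)=-1$ for $i\ne j$. This defines a non-degenerate alternating bicharacter which is invariant under $S_m$. For $\gamma\in\widehat A$, the transvection $t_\gamma$ fixes $\chi$ if $b(\chi,\gamma)=1$ and sends it to $\chi\gamma$ otherwise. The transposition $(12)$ acts as $t=t_{\chi_1\chi_2}$. Define a generating set $X\subset\widehat A$ and a group $K$, preserving $b$ and transitive on $X$, as follows.
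\begin{itemize}
\item For odd $m$, let $X=\{\chi_1,\dots,\chi_m\}$ and $K=S_m$.
\item For $m=4$, let $\gamma=\chi_1\chi_2\chi_3\chi_4$, $X=\{\chi_i,\chi_i\gamma:1\le i\le4\}$ and $K=S_4\times\langle t_\gamma\rangle$.
\end{itemize}
The group $G=A\rtimes K$ acts faithfully and transitively on $\Omega=X\times\{\pm1\}$ by
\[ k(\chi,\epsilon)=(k\chi,\epsilon),\qquad a(\chi,\epsilon)=(\chi,\chi(a)\epsilon). \]
The degree is $2m$ or $16$ respectively. By (\ref{comm}), $C^b$ is commutative.

Choose the $w_\chi$ self-adjoint, and let $f_\chi$ be the function equal to $\epsilon$ on the fibre over $\chi$ and to zero elsewhere. The minimal projections of $C^b$ are $\frac12(f_\chi^2\otimes1\pm f_\chi\otimes w_\chi)$. So $G^b$ is the group of the $(k,\theta)\in\widetilde G$ with $k\in K$, acting by $\theta$ on the set $\{\pm w_\chi:\chi\in X\}$. It contains
\[ \bigl(t,\ \Ad\,(1+w_{\chi_1}w_{\chi_2})/\sqrt2\,\bigr). \]
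This element has order $4$ and fixes exactly those $\pm w_\chi$ with $t\chi=\chi$. It therefore has $2m-4$, respectively $8$, fixed points.

Suppose that $ak\in G$ has order $4$ and the same number of fixed points. Then $k\ne e$, and $k$ fixes at least as many points of $X$ as $t$ does. So $k$ is a transposition, say $k=t$, and $\chi(a)=1$ for all $\chi\in X$ fixed by $t$. But $\chi_1\chi_2$ is a product of such characters: it equals $\chi_3\cdots\chi_m$, respectively $(\chi_3\gamma)\chi_4$. Hence $(\chi_1\chi_2)(a)=1$. So $a$ commutes with $t$ and $(at)^2=e$, a contradiction. Thus the permutation groups $G$ and $G^b$ are not isomorphic.

For a multiple of the degree, let $G\times\Z_l$ act on $\Omega\times\Z_l$. Its twist by $(A,b)$ is $G^b\times\Z_l$ with the product action. Elements with a fixed point lie in the first factor, so the same count distinguishes the two groups.
\end{proof}

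\begin{proof}[Proof of Corollary~\ref{deg}]
Suppose that $p^2$ divides $n$ for a prime $p$. Take $G=\Z_p^2\times\Z_{n/p^2}$, $H=\{e\}$, $r=1$, and twist along $A=\Z_p^2$. Then $F=D$ and $r^b=p$, so this datum is not determined. If $n$ is square-free, all data of degree $n$ have $r=1$. Since twisting preserves the degree, Corollary~\ref{perm} gives the first assertion.

Now let $G$ be connected, so that $H=G$, and let $(A,b)$ be a symplectic pair. Then $A$ is central, and $g\mapsto(g,\id)A^-$ identifies $G$ with $G^b$ and $\xi$ with $\xi^b$. For $a\in A$, the commutator of unitary lifts of $\psi(a)$ and $\psi(g)$ is an $r$-th root of unity which depends continuously on $g$. So it equals $1$. Hence $\psi|_A$ lifts to a representation of $A$, and its eigenspaces $V_\chi\subset\C^r$ are $G$-invariant. The map
\[ x\mapsto x\otimes w_\chi w_\eta^*\qquad(x\in\Op(V_\eta,V_\chi)) \]
is an equivariant isomorphism from $C$ onto $C^b$.
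\end{proof}

\begin{proof}[Proof of Corollary~\ref{max}]
An intermediate von Neumann algebra is a finite index subbimodule, so Lemma~\ref{galois} applies to it. Together with Lemma~\ref{maps} this shows that the subfactor is maximal if and only if $C\neq\C$ and $C$ has no invariant unital $*$-subalgebra except $\C$ and $C$. In particular all members of the list give maximal subfactors.

Let the subfactor be maximal. Then $Z(C)=C$ or $Z(C)=\C$. In the first case $G$ is a primitive permutation group. In the second case $C=\Op(\C^r)$ and $G\subset PU(r)$. If $G$ has no non-trivial abelian normal subgroup, then $\xi=0$ and we are in case (b).

Otherwise let $A\ne\{e\}$ be a closed abelian normal subgroup. The algebra $C^A$ is invariant and proper, so $C^A=\C$. Hence every non-zero $C_\chi$ is spanned by a unitary $u_\chi$. The characters which occur form a subgroup separating the points of $A$, so all characters occur and $A$ is finite. The relation $u_\chi u_\eta=\overline{b(\chi,\eta)}\,u_\eta u_\chi$ defines an invariant alternating bicharacter $b$, which is non-degenerate because $C$ is a factor. The twist $C^b$ is commutative, so the subfactor also comes from a member of (a).

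It remains to exclude repetitions. A member of (b) has no non-trivial symplectic pair, so it is determined. For a member of (a), a non-trivial normal subgroup $A$ is transitive. Then $L_O=\widehat A$, and by (\ref{comm}) no twist by a non-trivial symplectic pair is a permutation group.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} T.~Banica, Subfactors associated to compact Kac algebras, Integral Equations Operator Theory 39 (2001), 1--14.
\bibitem{Da} A.~Davydov, Galois algebras and monoidal functors between categories of representations of finite groups, J. Algebra 244 (2001), 273--301.
\bibitem{DR} S.~Doplicher, J.E.~Roberts, A new duality theory for compact groups, Invent. Math. 98 (1989), 157--218.
\bibitem{EG} P.~Etingof, S.~Gelaki, Isocategorical groups, Int. Math. Res. Not. (2001), 59--76.
\bibitem{Iz1} M.~Izumi, Characterization of isomorphic group-subgroup subfactors, Int. Math. Res. Not. (2002), 1791--1803.
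\bibitem{Iz2} M.~Izumi, Canonical extension of endomorphisms of type III factors, Amer. J. Math. 125 (2003), 1--56.
\bibitem{Iz3} M.~Izumi, Group-subgroup subfactors revisited, Quantum Topol. 15 (2024), 721--778.
\bibitem{IK} M.~Izumi, H.~Kosaki, On a subfactor analogue of the second cohomology, Rev. Math. Phys. 14 (2002), 733--757.
\bibitem{ILP} M.~Izumi, R.~Longo, S.~Popa, A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras, J. Funct. Anal. 155 (1998), 25--63.
\bibitem{JP} C.~Jones, D.~Penneys, Realizations of algebra objects and discrete subfactors, Adv. Math. 350 (2019), 588--661.
\bibitem{KS} V.~Kodiyalam, V.S.~Sunder, The subgroup-subfactor, Math. Scand. 86 (2000), 45--74.
\bibitem{MT1} T.~Masuda, R.~Tomatsu, Classification of minimal actions of a compact Kac algebra with amenable dual, Comm. Math. Phys. 274 (2007), 487--551.
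\bibitem{MT2} T.~Masuda, R.~Tomatsu, Approximate innerness and central triviality of endomorphisms, Adv. Math. 220 (2009), 1075--1134.
\bibitem{MT3} T.~Masuda, R.~Tomatsu, Classification of actions of discrete Kac algebras on injective factors, Mem. Amer. Math. Soc. 245 (2017); arXiv:1306.5046.
\bibitem{Ne} S.~Neshveyev, Duality theory for nonergodic actions, M\"unster J. Math. 7 (2014), 413--437.
\bibitem{NT} S.~Neshveyev, L.~Tuset, On second cohomology of duals of compact groups, Internat. J. Math. 22 (2011), 1231--1260.
\bibitem{Os} V.~Ostrik, Module categories, weak Hopf algebras and modular invariants, Transform. Groups 8 (2003), 177--206.
\bibitem{Ro} J.E.~Roberts, Cross products of von Neumann algebras by group duals, Symposia Mathematica XX (1976), 335--363.
\bibitem{Sch} R.~Schaflitzel, $\II$-subfactors associated with the $C^*$-tensor category of a finite group, arXiv:funct-an/9701008.
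\bibitem{Wa} A.~Wassermann, Coactions and Yang--Baxter equations for ergodic actions and subfactors, in: Operator Algebras and Applications, Vol.~2, London Math. Soc. Lecture Note Ser. 136 (1988), 203--236.
\end{thebibliography}

\end{document}
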